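\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand\FL[1]{\left\lfloor#1\right\rfloor}
\newcommand\CL[1]{\left\lceil#1\right\rceil}
\newcommand\leg[2]{\left(\tfrac{#1}{#2}\right)}
\newcommand\mat[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\cM{\mathcal{M}}
\newcommand\cD{\mathcal{D}}
\newcommand\SL{\mathrm{SL}_2(\Z)}
\DeclareMathOperator{\ord}{ord}
\allowdisplaybreaks

\begin{document}
\title[Optimal rank parity congruences]{Optimal congruences modulo prime powers\\ for the rank parity function}
\author{Claude}
\date{Autonomous unpublished manuscript}

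\begin{abstract}
The rank parity function gives the coefficients of Ramanujan's mock theta function $f(q)$. Chen, Chen and Garvan proved that it satisfies two-term congruences modulo powers of $5$ and $7$. We find all congruences of this shape, for every prime $p\ge5$, every multiplier and every modulus. There are none when $p\ge11$, and for $p=5$ and $7$ we determine the exact modulus. We also prove a three-term congruence modulo powers of $5$ whose exponent is about three times as large, and show that this exponent is exact.
\end{abstract}

\maketitle

\section{Introduction}

Ramanujan found that the number of partitions of $n$ is divisible by $p$ whenever $24n\equiv1\pmod p$ and $p$ is $5$, $7$ or $11$. Watson \cite{Wa} and Atkin \cite{At} extended this to powers of these primes, and Ahlgren and Boylan \cite{AB} showed that no other prime has such a congruence. To account for the first two cases Dyson \cite{Dy} introduced the \emph{rank}, obtained by subtracting the number of parts of a partition from its largest part.

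The \emph{rank parity function} $a_f(n)$ is the excess of the partitions of $n$ of even rank over those of odd rank. It is generated by a third order mock theta function:
$$
f(q)=\sum_{n\ge0}a_f(n)q^n=\sum_{n\ge0}\frac{q^{n^2}}{(-q;q)_n^2}=1+q-2q^2+3q^3-3q^4+3q^5-\cdots.
$$
Given a prime $p\ge5$, let $\delta_\alpha$ be the least positive solution of $24\delta_\alpha\equiv1\pmod{p^\alpha}$. Put
$$
\epsilon_p=\leg p3,\qquad e_5(\alpha)=\FL{\tfrac{\alpha}{2}},\qquad e_7(\alpha)=\FL{\tfrac{\alpha-1}{2}}.
$$
Following work of Choi, Kang and Lovejoy \cite{CKL} on the parity of the crank, Chen, Chen and Garvan proved the next theorem. They note in \cite{CCG2} that Fricke had observed it independently.

\begin{theorem}[Chen, Chen and Garvan \cite{CCG1,CCG2}]\label{thm:CCG}
For $p\in\{5,7\}$, $\alpha\ge3$ and $n\ge0$,
$$
a_f(p^\alpha n+\delta_\alpha)\equiv\epsilon_p\,a_f(p^{\alpha-2}n+\delta_{\alpha-2})\pmod{p^{e_p(\alpha)}}.
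$$
\end{theorem}

One may ask whether the modulus can be raised, and whether other primes behave in the same way, perhaps only for large $\alpha$. One may also allow a multiplier that depends on $\alpha$, as in the congruences of Atkin and O'Brien \cite{AO} for partitions modulo powers of $13$. Our main theorem answers all of these questions.

\begin{theorem}\label{thm:main}
Let $p\ge5$ be prime, and let $\alpha\ge3$, $M\ge2$ and $c$ be integers. Then
\begin{equation}\label{eq:main}
a_f(p^\alpha n+\delta_\alpha)\equiv c\,a_f(p^{\alpha-2}n+\delta_{\alpha-2})\pmod M\qquad\text{for all }n\ge0
\end{equation}
if and only if $p\in\{5,7\}$, $M$ divides $p^{e_p(\alpha)}$, and $c\equiv\epsilon_p\pmod M$.
\end{theorem}

With one more term, however, the exponent of $5$ can be roughly tripled.

\begin{theorem}\label{thm:three}
Let $p=5$ and $s_\alpha(n)=a_f(5^\alpha n+\delta_\alpha)+a_f(5^{\alpha-2}n+\delta_{\alpha-2})$. There is a $5$-adic integer $\lambda\equiv10\pmod{25}$ such that, for all $\alpha\ge3$ and $n\ge0$,
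\begin{equation}\label{eq:three}
s_{\alpha+2}(n)\equiv\lambda\,s_\alpha(n)\pmod{5^{\FL{3\alpha/2}-2}}.
\end{equation}
The exponent cannot be increased for any $\alpha$.
\end{theorem}

The earlier non-existence results for $f(q)$ known to us concern the vanishing of $a_f$ on a progression; see Ahlgren and Kim \cite{AK}, Andersen \cite{An} and Wang \cite{Wang}. To exclude \eqref{eq:main} for $p\ge11$ we take a Borcherds product on $X_0(6)$ whose discriminant is a small multiple of $p$. Its normalized logarithm reduces modulo $p$ to a rational function with $O(\sqrt p\log p)$ poles. The congruence would make this an eigenfunction of $U_p$. But $U_p$ creates a pole at most of the $p-1$ supersingular points.

The products we use are those of Bruinier and Ono \cite{BO}, which were applied to congruences for $f(q)$ in \cite{Be}. Rolen and Wang have used Borcherds products to rule out congruences in weight $3/2$; see \cite[Section 1]{Wang}. Elkies, Ono and Yang \cite{EOY} related $U_p$-congruences to supersingular reductions of CM points, and \cite{BGKMR} treats forms with supersingular poles as overconvergent forms, as we do for $p=7$. Our proof of Theorem \ref{thm:three} applies the method of \cite{AO} to the identities of \cite{CCG1}.

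Section \ref{sec:mod} contains the facts we need about modular functions, and reduces Theorem \ref{thm:main} to the case where $M$ is a power of $p$. Sections \ref{sec:large}, \ref{sec:five} and \ref{sec:seven} treat $p\ge11$, $p=5$ and $p=7$. Section \ref{sec:further} gives the analogue for the mock theta function $\omega(q)$.

\subsection*{Some Remarks and Notation}
We write $q=e^{2\pi i\tau}$, $\zeta_L=e^{2\pi i/L}$, $(z;q)_n=\prod_{j=0}^{n-1}(1-zq^j)$, $J_b=(q^b;q^b)_\infty$ and $\eta=q^{1/24}J_1$. The Eisenstein series $E_k$ has constant term $1$. The $p$-adic valuation is $\nu$, with $\nu(p)=1$. On $q$-series, $\theta=q\,d/dq$ and $U_m\sum b(n)q^n=\sum b(mn)q^n$. Finally
$$
\omega(q)=\sum_{n\ge0}a_\omega(n)q^n=\sum_{n\ge0}\frac{q^{2n(n+1)}}{(q;q^2)_{n+1}^2}=1+2q+3q^2+4q^3+6q^4+\cdots,
$$
and the space $S_4(\Gamma_0(6))$ is spanned by
$$
\Delta_6=q(J_1J_2J_3J_6)^2=q-2q^2-3q^3+4q^4+6q^5+6q^6-16q^7+\cdots.
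$$

\section{Modular Functions}\label{sec:mod}

Let $\cD$ be the set of negative integers congruent to $1$, $4$ or $16$ modulo $24$. Define a function $C$ on $\cD$ by
$$
C(1-24n)=a_f(n),\qquad C(-8-12n)=-2(-1)^na_\omega(n).
$$
Then \eqref{eq:main} says that
\begin{equation}\label{eq:C}
C(p^2D)\equiv c\,C(D)\pmod M\qquad(D\in\cD,\ p^{\alpha-2}\mid D)
\end{equation}
holds for odd $D$.

\subsection{CM points and Borcherds products}
The curve $X=X_0(6)$ has genus $0$. Since $\Gamma_0(6)=\pm\Gamma_1(6)$, it carries a universal generalized elliptic curve over $\Z[1/6]$. Let $W_2$, $W_3$ be the Atkin--Lehner involutions, and put
$$
T=\frac{J_1^4J_2^4}{qJ_3^4J_6^4}=q^{-1}-4-2q+28q^2-27q^3-\cdots.
$$
The map $T:X\to\mathbb P^1$ is the quotient by $W_2$, and $T|W_3=81/T$. The cusps lie over $0$ and $\infty$. The two ramification points are CM points of discriminant $-8$, and lie over $-7\pm2\sqrt{-8}$. This description remains valid modulo every prime $p\ge5$.

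For $D\in\cD$ let $Q$ run through the $\Gamma_0(6)$-classes of positive definite forms $[6a,b,a']$ of discriminant $D$, primitive or not. Let $\tau_Q=(-b+\sqrt D)/(12a)$, and define
\begin{gather*}
Z(D)=\sum_Q\leg b3[\tau_Q],\qquad \Psi_D=\prod_Q\bigl(T-T(\tau_Q)\bigr)^{\leg b3},\\
g_D=\frac{\log\Psi_D}{2\sqrt D}=\sum_{m\ge1}b_D(m)q^m.
\end{gather*}
The points $\tau_Q$ are the pairs $(E,S)$, with $S$ cyclic of order $6$, on which the order of discriminant $D$ acts. The sign $\leg b3$ records the eigenvalue of $\sqrt D$ on $S[3]$. Thus $Z(D)$ is defined over $\Q(\sqrt D)$, is fixed by $W_2$, and is negated by $W_3$ and by complex conjugation. The divisor of $\Psi_D$ is $2Z(D)$, and the $b_D(m)$ are rational.

\begin{theorem}[Alfes \cite{Al}, Bruinier and Schwagenscheidt \cite{BS}]\label{thm:trace}
For every $D\in\cD$,
$$
C(D)=-\frac1{2\sqrt D}\sum_Q\leg b3T(\tau_Q)=b_D(1).
$$
\end{theorem}

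In \cite{BS} this is written in terms of $T-81/T=q^{-1}-4-83q-\cdots$. For example, $T(\tau_Q)=-7+2\sqrt{-8}$ for $Q=[6,4,1]$, which gives $C(-8)=-2$.

For fundamental $D$ the next lemma is contained in \cite[Section 8.2]{BO}. We need it for one other discriminant as well.

\begin{lemma}\label{lem:prod}
Suppose that $D\in\cD$ is not divisible by the square of an odd prime. Then $3U_3g_D=g_D$, and for odd $m$
\begin{equation}\label{eq:b}
b_D(m)=\sum_{r\mid m}\leg r3\leg{D}{m/r}\frac rm\,C(r^2D).
\end{equation}
\end{lemma}

\begin{proof}
Since $3$ splits in $\Q(\sqrt D)$, the points of $Z(D)$ above a point of $X_0(2)$ form a pair with opposite signs. So the norm of $\Psi_D|W_3$ to $X_0(2)$ is constant. This norm is $(\Psi_D|W_3)\prod_{j=0}^2\Psi_D(\frac{\tau+j}3)$, and $\Psi_D|W_3$ is a constant multiple of $1/\Psi_D$. Taking logarithms gives $3U_3g_D=g_D$.

It now suffices to prove \eqref{eq:b} for $(m,6)=1$. Then $m$ is prime to the level and the conductor, and the $m$th Hecke correspondence sends $Z(D)$ to $\sum_{r\mid m}\leg r3\leg D{m/r}Z(r^2D)$; see \cite{GKZ}. Hence
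$$
\sum_{uv=m}\ \sum_{j\bmod v}\log\Psi_D\Bigl(\frac{u\tau+j}v\Bigr)=\sum_{r\mid m}\leg r3\leg D{m/r}\log\Psi_{r^2D}(\tau).
$$
Compare coefficients of $q$ and apply Theorem \ref{thm:trace}.
\end{proof}

\subsection{The $q$-expansion principle}
We use the following theorem of Deligne and Rapoport \cite[VII, 3.12--3.13]{DR} in the manner of Radu \cite{Ra} and of \cite{AK}.

\begin{theorem}\label{thm:DR}
Let $\ell$ be prime. Suppose that $h\in M_k(\Gamma(N_0))$ has integer coefficients, all divisible by $\ell^e$. If the lower left entry of $\gamma\in\SL$ is divisible by the $\ell$-part of $N_0$, then the coefficients of $h|_k\gamma$ lie in $\ell^e\Z_{(\ell)}[\zeta_{N_0}]$.
\end{theorem}

Let $F_0,F_1,F_2$ be Zwegers's completions \cite{Zw} of $q^{-1/24}f(q)$, $2q^{1/3}\omega(q^{1/2})$ and $2q^{1/3}\omega(-q^{1/2})$. Their non-holomorphic parts are supported on the exponents $-m^2/24$, $m\in\Z$, and
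\begin{equation}\label{eq:Zw}
\begin{aligned}
(F_0,F_1,F_2)(\tau+1)&=(\zeta_{24}^{-1}F_0,\zeta_3F_2,\zeta_3F_1)(\tau),\\
(F_0,F_1,F_2)(-1/\tau)&=\sqrt{-i\tau}\,(F_1,F_0,-F_2)(\tau).
\end{aligned}
\end{equation}
We use the stroke operator of weight $1/2$. Let $\gamma_N=\mat10N1$, taken with the principal branch of $\sqrt{N\tau+1}$. We need three facts.
\begin{enumerate}
\item[(a)] Elements of $\Gamma_0(2)$ multiply $F_0$ by roots of unity.
\item[(b)] For odd $N$ we have $F_0|\gamma_N=\xi_NF_2$, where the root of unity $\xi_N$ depends only on $N$ modulo $24$.
\item[(c)] If $\kappa\in\SL$ is diagonal modulo $24$, then it multiplies $F_0$ and $F_2$ by the same root of unity.
\end{enumerate}
The first two follow from \eqref{eq:Zw}. For the third, define $(H_r)_{r\bmod12}$ by $H_1=F_0$, $H_2=F_2-F_1$, $H_4=-F_1-F_2$, $H_{3r}=0$, and $H_{ur}=\leg u3H_r$ for $(u,6)=1$. This vector transforms by a Weil representation of level $24$ \cite[Lemma 8.1]{BO}. There $\kappa$ acts as a scalar times a permutation $r\mapsto ur$ \cite[Theorem 5.4]{Bor}, which gives (c).

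For the congruences of Theorem \ref{thm:CCG}, the passage from $f$ to $\omega$ in the next proposition was made in \cite{CCG2}.

\begin{prop}\label{prop:transfer}
If \eqref{eq:C} holds for odd $D$, then $M$ is a power of $p$. If $M$ is a power of $p$, then \eqref{eq:C} holds for odd $D$ if and only if it holds for even $D$.
\end{prop}

\begin{proof}
Fix $D_0\in\cD$ divisible by $p^{\alpha-2}$. Choose a prime $p'\nmid6pM$ with $\leg{D_0}{p'}=-1$, and let $L=p'p^{\alpha-2}$. For $i=0,2$ put
$$
K_i=\frac1{Lp^2}\sum_{j=0}^{Lp^2-1}\zeta_L^{jD_0}F_i\Bigl(\frac{L\tau+24j}{Lp^2}\Bigr)-\frac cL\sum_{j=0}^{L-1}\zeta_L^{jD_0}F_i\Bigl(\frac{L\tau+24j}{L}\Bigr).
$$
The choice of $p'$ removes the non-holomorphic parts, and
$$
K_i=\pm\sum_{D\equiv D_0\ (L)}\bigl(C(p^2D)-c\,C(D)\bigr)q^{-D/24},
$$
where $D\in\cD$ is odd for $i=0$ and even for $i=2$. For large $k$, $\eta^{24k-1}K_i$ is a holomorphic form on a principal congruence subgroup, so Theorem \ref{thm:DR} applies to $K_i$. Let $\sigma=\mat L{24j}0{L'}$, with $L'=Lp^2$ or $L$, be one of the matrices in the definition of $K_i$.

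Suppose that $K_0\equiv0\pmod\ell$ for a prime divisor $\ell\ne p$ of $M$. Take $N=2\ell^k$ with $k$ large. We have $\sigma\gamma_N\in\Gamma_0(2)\mat u*0*$, where $u=\gcd(L+24jN,L')$. By (a), the expansion of $F_0|\sigma\gamma_N$ begins with a multiple of $q^{-u^2/(24LL')}$. Exactly one $\sigma$ has $u=Lp^2$. So $K_0|\gamma_N$ begins with a root of unity times $(Lp)^{-1}q^{-p^2/24}$. This contradicts Theorem \ref{thm:DR}, and proves the first statement.

Now let $N$ be a high power of $pp'$, and let $v=\gcd(24j,L')$. Choose $\kappa\in\SL$ with second column $(24j/v,L'/v)$ and lower left entry divisible by $24$. Then $\sigma=\kappa\sigma^*$ with $\sigma^*=\mat{LL'/v}0*v$, and
$$
\sigma^*\gamma_N=\gamma_{N'}\sigma^*,\qquad N'=Nv^2/(LL')\equiv N\pmod{24}.
$$
The square roots on the two sides agree, by continuity in a real variable $N$. So (b) and (c) give $F_0|\sigma|\gamma_N=\xi_NF_2|\sigma$ for every $\sigma$. Therefore $K_0|\gamma_N=\xi_NK_2$. By Theorem \ref{thm:DR}, applied to $\gamma_{\pm N}$, the series $K_0$ and $K_2$ are divisible by the same powers of $p$. As $D_0$ is arbitrary, the second statement follows.
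\end{proof}

\subsection{The $U_p$ operator modulo $p$}
We work on $X$ over $\F_p$, where $p\ge5$; see \cite{Ka73,Ka77}. The Hasse invariant $A=E_{p-1}$ has $q$-expansion $1$. Its zeros are simple, and they are the $p-1$ supersingular points. On meromorphic forms of weight $k$ we have $\theta=A\partial+\frac k{12}E_{p+1}$, where $\partial$ is the Serre derivative. Here $\theta A=0$, and $E_{p+1}$ has no zero in common with $A$.

For a form $h$ of weight $k$ and a supersingular point $x$, put $w_x(h)=k-(p-1)\ord_xh$. Removing a power of $A$ from $h$, we see that
\begin{equation}\label{eq:fil}
\begin{aligned}
w_x(\theta h)&=w_x(h)+p+1&&\text{if }p\nmid w_x(h),\\
w_x(\theta h)&\le w_x(h)+2&&\text{if }p\mid w_x(h).
\end{aligned}
\end{equation}
This is a local form of the rule behind theta cycles \cite{Jo}. The operator $U_p$ acts on $\F_p(X)$, commutes with $W_2$, $W_3$ and $U_3$, and satisfies
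\begin{equation}\label{eq:Up}
(U_pg)^p=g-\theta^{p-1}g/A^{p+1}.
\end{equation}
Let $\cM$ be the space of functions in $\F_p(X)$ whose poles are all simple and supersingular.

\begin{lemma}\label{lem:Up}
Let $g\in\cM$.
\begin{enumerate}
\item[(i)] $U_pg\in\cM$.
\item[(ii)] If $g$ is regular at a supersingular point $x$ and $dg$ does not vanish there, then $U_pg$ has a pole at $x$.
\item[(iii)] If $3U_3g=g$ and $U_pg=0$, then $g=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $w_x(g)\le p-1$, so $w_x(\theta g)$ is either $2p$ or at most $p+1$. In both cases \eqref{eq:fil} gives $w_x(\theta^2g)\le2p+2$, and then $w_x(\theta^{p-1}g)\le p^2-1$. By \eqref{eq:Up} the poles of $(U_pg)^p$ are supersingular and have order at most $p+1$.

(ii) Here $w_x(\theta g)=2$. By \eqref{eq:fil}, $w_x(\theta^{p-1}g)=2+(p-2)(p+1)=p(p-1)$. Now use \eqref{eq:Up}.

(iii) By \eqref{eq:Up}, $w_x(\theta^{p-1}g)=w_x(g)\le p-1$. If $w_x(\theta^2g)$ were $2p+2$ or $p+3$, then \eqref{eq:fil} would give $w_x(\theta^{p-1}g)=p^2-1$ or $p^2-p$. Hence $w_x(\theta^2g)\le4$ for all $x$, and $\theta^2g/A^2$ is a cusp form of weight $4$, say $b\Delta_6$. The relation $3U_3g=g$ says that its coefficient of $q^3$ is three times its coefficient of $q$. So $-3b=3b$ and $\theta^2g=0$. Then \eqref{eq:Up} gives $g=0$.
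\end{proof}

\section{The rank parity function modulo primes $p\ge11$}\label{sec:large}

\subsection{A function with few poles}
Let $p\ge11$. We choose $D\in\cD$ from the following table, where $h$ denotes the class number.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|c|}
\hline
p&1\bmod3&5\bmod12&11\bmod24&23\bmod24\\ \hline
D&-8p&-4p&-4p&-p\\ \hline
d&h(-8p)/2&h(-4p)/2&3h(-p)&h(-p)\\ \hline
\end{array}
\end{equation}
The divisor $Z(D)$ has $2d$ points of each sign. Indeed, the points of one sign correspond to curves with an action of the order of discriminant $D$ and a stable subgroup of order $2$. For fundamental $D$ there are $(1+\leg D2)h(D)$ of these. In the third case there are $h(-p)$ curves with three such subgroups and $3h(-p)$ curves with one.

Since $W_2$ permutes these points freely, $T$ takes $d$ distinct values at the points of sign $+1$. These values are algebraic integers. Write the monic polynomial with these roots as $P+\sqrt D\,R$, where $P,R\in\Z[\frac12][z]$ and $\deg R<d$. Then
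\begin{equation}\label{eq:gD}
g_D=\frac1{\sqrt D}\log\frac{P(T)+\sqrt D\,R(T)}{P(T)-\sqrt D\,R(T)}=2\sum_{j\ \mathrm{odd}}\frac{D^{(j-1)/2}}{j}\Bigl(\frac{R(T)}{P(T)}\Bigr)^j.
\end{equation}
So $g_D$ is $p$-integral, and its reduction is $g=2R(T)/P(T)$.

\begin{lemma}\label{lem:sparse}
The function $g$ is a nonconstant element of $\cM$ with at most $2d$ poles.
\end{lemma}

\begin{proof}
Let $\Phi_p(z,z')$ be the modular polynomial relating $T(\tau)$ and $T(p\tau)$. As for the $j$-function, it satisfies Kronecker's congruence $\Phi_p\equiv(z^p-z')(z-z'^p)\pmod p$. Let $(E,S)$ be a point of $Z(D)$. The group $S_p=E[p]\cap\ker\sqrt D$ has order $p$. The quotient of $(E,S)$ by $S_p$ is $W_2(E,S)$ if $D=-8p$, and is $(E,S)$ otherwise. So the $2d$ distinct roots of $P^2-DR^2$ are roots of $\Phi_p(z,z)$. Modulo $p$, therefore, $P^2$ divides $(z^p-z)^2$, and $P$ has distinct roots, all in $\F_p$.

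By Deuring's theorem these roots are supersingular values of $T$. The branch values $-7\pm2\sqrt{-8}$ are supersingular only when $\leg{-8}p=-1$, and then they are not in $\F_p$. So $T$ is unramified over the roots of $P$. Thus $g\in\cM$, and $g$ has at most $2d$ poles.

Suppose that $g$ is constant, so that $R\equiv0\pmod p$. By Hensel's lemma a point $(E,S)$ of $Z(D)$ is then defined over $K=\Q_p^{\mathrm{ur}}(\sqrt D)$, and is congruent modulo $p$ to a $\Z_p^{\mathrm{ur}}$-point of $X$ with supersingular reduction. So the Hasse invariant of $E$ vanishes modulo $p$. The Newton polygon of multiplication by $p$ in the formal group shows that every point of order $p$ has valuation $1/(p^2-1)$. But $S_p$ is rational over $K$, so its points lie in a field of absolute ramification index at most $2(p-1)<p^2-1$. This is a contradiction.
\end{proof}

\subsection{A Fundamental Lemma}

\begin{lemma}\label{lem:fund}
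Suppose that \eqref{eq:main} holds with $M=p$. Then every supersingular point is a pole of $g$ or a zero of $dg$. In particular
\begin{equation}\label{eq:ineq}
p+1\le6d.
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:transfer}, \eqref{eq:C} holds for both parities. Since $p\mid D$, equation \eqref{eq:b} gives, for odd $m$ and $j\ge0$,
$$
b_D(p^jm)=\epsilon_p^j\sum_{r\mid m,\ p\nmid m/r}\leg r3\leg D{m/r}\frac rm\,C(p^{2j}r^2D).
$$
So the function $G=U_p^\alpha(U_p-\epsilon_pc)g\in\cM$ is a power series in $q^2$.

It follows that $G_1(\tau)=G(\tau/2)$, a function on the reduction of the curve for $\Gamma(2)\cap\Gamma_0(3)$, is invariant under $\Gamma^0(2)\cap\Gamma_0(3)$ and under $\tau\mapsto\tau+1$. These generate $\Gamma_0(3)$. So $G_1$ has level $3$, and $G|W_2=G_1$. But $G|W_2=G$. Hence $G(q)=G(q^2)$, and as $G$ has no constant term, $G=0$.

Lemma \ref{lem:prod} and repeated use of Lemma \ref{lem:Up}(i), (iii) now give $U_pg=\epsilon_pc\,g$. So $U_pg$ is regular wherever $g$ is, and Lemma \ref{lem:Up}(ii) proves the first assertion. If $g$ has $k$ poles, then $1\le k\le2d$, and $dg$ has $k$ double poles and $2k-2$ zeros. Hence $p-1\le3k-2\le6d-2$.
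\end{proof}

\subsection{Non-existence}

\begin{theorem}\label{thm:large}
If $p\ge11$, then \eqref{eq:main} fails modulo $p$ for every $\alpha\ge3$ and every $c$.
\end{theorem}

\begin{proof}
Let $\chi=\leg{-8p}{\cdot}$ and $B=2p$ in the first case of \eqref{eq:table}, and let $\chi=\leg{-4p}{\cdot}$ and $B=p$ otherwise. The class number formula gives $d=\rho\sqrt p\,L(1,\chi)/\pi$, with $\rho=\sqrt2,1,2,2$ in the four cases. The character $\chi$ is supported on odd integers and its partial sums are at most $B$. By partial summation
$$
L(1,\chi)\le\sum_{j=1}^B\frac1{2j-1}\le1+\tfrac12\log B.
$$
So \eqref{eq:ineq} fails for $p\ge97$, $29$, $197$, $197$ respectively. For the remaining primes we count reduced forms.
$$
\begin{array}{|c|ccccccccc|c|}
\hline
p&13&19&31&37&43&61&67&73&79&17\\ \hline
d&3&3&4&5&5&5&7&8&4&2\\ \hline
\end{array}
$$
$$
\begin{array}{|c|cccccc|ccccc|}
\hline
p&11&59&83&107&131&179&23&47&71&167&191\\ \hline
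d&3&9&9&9&15&15&3&5&7&11&13\\ \hline
\end{array}
$$
Only $p=11$ and $p=13$ satisfy \eqref{eq:ineq}.

The coefficients of $P+\sqrt D\,R$ are integers of $\Q(\sqrt D)$, so they are determined by numerical values of $T$. We find
\begin{align*}
D&=-44:& P&=z^3-5z^2-45z-679,& R&=4z^2+36z-40,\\
D&=-104:& P&=z^3+117z^2+403z-521,& R&=-18z^2-188z-50.
\end{align*}
The values of $T$ on $Z(-20)$ are $1\pm2\sqrt{-20}$, the roots of $z^2-2z+81$. Both $11$ and $13$ are inert in $\Q(\sqrt{-20})$. So modulo either prime these values are supersingular and lie outside $\F_p$. They are neither roots of $P$ nor branch values of $T$. Modulo $p$ and $z^2-2z+81$ we have
$$
R'P-RP'\equiv6z+10\quad(p=11),\qquad R'P-RP'\equiv3z+2\quad(p=13).
$$
Thus $dg$ is regular and nonzero at a supersingular point, and Lemma \ref{lem:fund} excludes these two primes as well.
\end{proof}

\section{The rank parity function modulo powers of $5$}\label{sec:five}

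\subsection{Generating functions}
We recall the identities of \cite[Theorem 2.6 and Sections 3.2--3.3]{CCG1}. Let $t=qJ_1^2J_{10}^4/(J_2^4J_5^2)$ and
\begin{gather*}
P_A=\frac{J_{10}^2J_5J_2^6}{J_{20}J_4^3J_1^5}-4q\frac{J_{20}J_5^2J_4^3}{J_{10}J_2^3J_1^2},\qquad
P_B=\frac{J_{10}^6J_2^2J_1}{qJ_{20}^3J_5^5J_4}+4q\frac{J_{20}^3J_4J_1^2}{J_{10}^3J_5^2J_2},\\
U_A(h)=U_5\Bigl(\frac{J_{50}^2J_1^4}{J_{25}^4J_2^2}h\Bigr),\qquad U_B(h)=U_5\Bigl(\frac{qJ_{25}}{J_1}h\Bigr).
\end{gather*}
Put $L_0=P_A$, $L_{2k+1}=U_AL_{2k}$ and $L_{2k+2}=U_BL_{2k+1}$. For $\alpha\ge3$,
\begin{equation}\label{eq:L}
L_{\alpha-1}=\Omega_\alpha\sum_{n\ge0}s_\alpha(n)q^{n+1},
\end{equation}
where $\Omega_\alpha=J_5J_2^2/J_1^4$ for odd $\alpha$ and $\Omega_\alpha=J_{10}^2J_1/J_5^4$ for even $\alpha$. Note that $\Omega_\alpha$, $P_A$, $qP_B$ and $t/q$ are units in $\Z[[q]]$.

For $k\ge-4$ there are polynomials $A_k=\sum_na(k,n)t^n$ and $B_k=\sum_nb(k,n)t^n$ with $U_A(P_At^k)=P_BA_k$ and $U_B(P_Bt^k)=P_AB_k$. Both sequences satisfy
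\begin{equation}\label{eq:rec}
\begin{aligned}
Y_k={}&(55t-300t^2+875t^3-1250t^4+625t^5)Y_{k-1}\\
&+(-60t+175t^2-250t^3+125t^4)Y_{k-2}\\
&+(35t-50t^2+25t^3)Y_{k-3}+(-10t+5t^2)Y_{k-4}+tY_{k-5},
\end{aligned}
\end{equation}
and the initial values are
\begin{gather*}
A_0=t-50t^2+350t^3-875t^4+625t^5,\qquad A_{-j}=-5^{j-1}t^j\quad(1\le j\le4),\\
B_0=1,\qquad B_{-1}=2-5t,\qquad B_{-2}=8-40t+25t^2,\\
B_{-3}=34-170t+125t^3,\qquad B_{-4}=150-640t-900t^2+2000t^3-625t^4.
\end{gather*}
So $t^2\mid A_k$ and $t\mid B_k$ for $k\ge1$, and we compute
\begin{equation}\label{eq:values}
\begin{aligned}
A_1&=115t^2-3400t^3+\cdots,&A_2&=-95t^2+9600t^3-251575t^4+\cdots,\\
B_1&=25t-220t^2+\cdots,&B_2&=-36t+1545t^2+\cdots,\\
B_3&=23t-3510t^2+\cdots,&B_4&=-8t+4300t^2+\cdots.
\end{aligned}
\end{equation}
We need sharper estimates than those in \cite{CCG1}. The coefficient of $t^lY_{k-i}$ in \eqref{eq:rec} has valuation at least $(5l-i)/6$. By induction from the initial values,
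\begin{equation}\label{eq:ab}
\nu(a(k,n))\ge\frac{5n-k-6}6,\qquad\nu(b(k,n))\ge\frac{5n-k-3}6.
\end{equation}

\subsection{Two lattices}
Let $m_n=\max(0,\FL{2(n-1)/3})$. Define $\Z_5$-modules of finite sums
\begin{align*}
X_A&=\Bigl\{x=P_A\sum_{n\ge1}x_nt^n:\ \nu(x_n)\ge m_n\Bigr\},\\
X_B&=\Bigl\{y=P_B\sum_{n\ge2}y_nt^n:\ \nu(y_n)\ge m_{n-2}\Bigr\}.
\end{align*}

\begin{lemma}\label{lem:lattice}
\textup{(i)} If $x\in X_A$, then $y=\frac15U_Ax$ lies in $X_B$, and
$$
y\equiv(3x_1+x_2)P_Bt^2\pmod{5X_B},\qquad y_4\equiv10x_2\pmod{25}.
$$
\textup{(ii)} If $y\in X_B$, then $x=U_By$ lies in $X_A$, and
$$
x\equiv(4y_2+3y_3+2y_4)P_At\pmod{5X_A},\qquad x_2\equiv5(4y_2+3y_3)\pmod{25}.
$$
\end{lemma}

\begin{proof}
We have $6m_k\ge k-2$, with equality only for $k=2$. In (i), \eqref{eq:ab} therefore gives
$$
\nu(x_ka(k,n))\ge\CL{\tfrac{5n-8}6}\ge m_{n-2}+2\qquad(n\ge3).
$$
It also gives $\nu(x_ka(k,2))\ge2$ for $k\ge3$, and $\nu(x_ka(k,4))\ge3$ for $k\ne2$. In (ii) it gives
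$$
\nu(y_kb(k,n))\ge\CL{\tfrac{5n-7}6}\ge m_n+1\qquad(n\ge2),
$$
while for $k\ge5$ we have $\nu(y_k)\ge1$ and $\nu(y_kb(k,2))\ge2$. The remaining terms are read from \eqref{eq:values}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:three}}
For $\alpha\ge3$ let $v_\alpha=5^{-\FL{\alpha/2}}L_{\alpha-1}$. Then $v_{\alpha+1}=\frac15U_Av_\alpha$ for odd $\alpha$, and $v_{\alpha+1}=U_Bv_\alpha$ for even $\alpha$. Since $L_1=P_BA_0\equiv P_Bt\pmod{25X_B}$, we have $v_3\equiv\frac15P_AB_1\pmod{5X_A}$. By \eqref{eq:values} and \eqref{eq:ab}, $v_3$ lies in $X_A$ and has $(x_1,x_2)\equiv(0,1)\pmod5$. Lemma \ref{lem:lattice} now gives, for $k\ge2$,
\begin{equation}\label{eq:v}
v_{2k}\equiv2^{k-2}P_Bt^2\pmod{5X_B},\qquad v_{2k+1}\equiv-2^{k-2}P_At\pmod{5X_A}.
\end{equation}
In particular, by \eqref{eq:L},
\begin{equation}\label{eq:exact5}
\min_{n\ge0}\nu(s_\alpha(n))=\FL{\alpha/2}\qquad(\alpha\ge3).
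\end{equation}

Each map in Lemma \ref{lem:lattice} has rank one modulo $5$, so its exterior square is divisible by $5$. Hence $v_\alpha\wedge v_{\alpha+2}$ is divisible by $5^{\alpha-3}$. Since $v_\alpha$ is primitive, there is $\mu_\alpha\in\Z_5$ with $v_{\alpha+2}\equiv\mu_\alpha v_\alpha$ modulo $5^{\alpha-3}$ times the lattice. Applying the next map shows that $\mu_{\alpha+1}\equiv\mu_\alpha\pmod{5^{\alpha-3}}$. Let $\mu$ be the limit of the $\mu_\alpha$. Then $\mu\equiv2\pmod5$ by \eqref{eq:v}, and
$$
w_\alpha=5^{3-\alpha}(v_{\alpha+2}-\mu v_\alpha)
$$
lies in $X_A$ for odd $\alpha$ and in $X_B$ for even $\alpha$. By \eqref{eq:L} this proves \eqref{eq:three} with $\lambda=5\mu$.

It remains to show that no $w_\alpha$ vanishes modulo $5$ as a $q$-series. Let $\alpha$ be odd, and write $x=w_\alpha$, $y=w_{\alpha+1}$, $x'=w_{\alpha+2}$. Then $\frac15U_Ax=5y$ and $U_By=5x'$. So Lemma \ref{lem:lattice} gives
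$$
y_4\equiv2x_2,\qquad4y_2+3y_3+2y_4\equiv0,\qquad x_2'\equiv4y_2+3y_3\pmod5.
$$
Thus $x_2'\equiv-2y_4\equiv x_2$. For $\alpha=3$ we have $x_2\equiv-2$. Hence $x_2$ and $y_4$ are units for every odd $\alpha$. \qed

\section{The rank parity function modulo powers of $7$}\label{sec:seven}

\subsection{Overconvergent functions}
In this section $U=U_7$. As a lift of the Hasse invariant we take
\begin{align*}
A&=-\tfrac1{234}\bigl(E_6(\tau)+8E_6(2\tau)-27E_6(3\tau)-216E_6(6\tau)\bigr)\\
&\equiv1+7(3q+4q^2+q^4+5q^5)\pmod{49,\ q^7}.
\end{align*}
It satisfies $A\equiv1\pmod7$, $A|W_2=A$ and $A|W_3=-A$. Let $\cM_j=A^{-j}M_{6j}(\Gamma_0(6);\Z_7)$. For rational $0\le r<1$ let $X(r)$ be the $7$-adic region of $X$ where $\nu(A)\le r$.

We recall two facts from Katz \cite[Sections 2.6--2.8, 3.10--3.11]{Ka73}. First, fix a complement of $\cM_{j-1}$ in each $\cM_j$, with $\cM_{-1}=0$. Then each $7$-adic modular function has a unique expansion $G=\sum_{j\ge0}G_j$ with $G_j$ in the $j$th complement. If $G$ extends to $X(r)$, its least valuation there is $\min_j(\nu(G_j)-rj)$. Second, for $r<7/8$ the canonical subgroup exists over $X(r)$, and the quotients by the other seven subgroups of order $7$ lie in $X(r/7)$. The sum of the values of $G$ at these quotients is $7\,UG$. Letting $r\to7/8$ we obtain
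\begin{equation}\label{eq:Katz}
\nu\bigl((UG)_j\bigr)\ge\CL{\tfrac{7j-i}8}-1\qquad(G\in\cM_i).
\end{equation}

Let $\Lambda$ be the set of $G$ with $\nu(G_j)\ge n_j:=\max(0,\CL{3j/4}-2)$ for all $j$. An element of $\Lambda$ lies in $\cM_2$ modulo $7$, and in $\cM_4$ modulo $49$. Since $8n_i\ge i-2$, \eqref{eq:Katz} gives
\begin{equation}\label{eq:Lambda}
U\Lambda\subset\cM_1+7\Lambda.
\end{equation}
We call $G$ \emph{odd} if $G|W_2=G$, $G|W_3=-G$, and $G$ has constant term $0$. This property is preserved by $U$.

\begin{lemma}\label{lem:odd}
\textup{(i)} An odd element of $\cM_1+7\Lambda$ lies in $7\Lambda$.

\textup{(ii)} Let $Y=yq+\cdots$ be an odd element of $\Lambda$ with $3U_3Y=Y$. Then $\frac17UY$ is another such element, and its coefficient of $q$ is congruent to $4y$ modulo $7$.
\end{lemma}

\begin{proof}
Put $u=T+81/T$. The six supersingular points modulo $7$ are the two ramification points of $T$, where $u=0$, and the four points where $u=-2$. (The latter are the reductions of the points of $Z(-56)$, for which $P=(z-1)(z+31)$.) So modulo $7$ an odd element of $\cM_2$ has the form
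$$
\frac{(T-81/T)(au+b)}{u(u+2)^2},\qquad a,b\in\F_7.
$$
This has a double pole on $X$ unless $a=b=0$, which proves (i). With \eqref{eq:Lambda}, the first assertion of (ii) follows.

For $(a,b)=(0,1)$ the function above is $q^2+4q^3+\cdots$. So an odd element of $\cM_2$ is determined modulo $7$ by its coefficients of $q$ and $q^3$. The form $\Delta_6$ is fixed by $W_2$ and $W_3$. Its Rankin--Cohen bracket with $A$ gives an odd element
$$
G=A^{-2}\bigl(A\,\theta\Delta_6-\tfrac23\Delta_6\,\theta A\bigr)\equiv q+3q^2+5q^3+2q^4+2q^5+q^6+\cdots\pmod7
$$
of $\cM_2$. The coefficient of $q^3$ in $Y$ is $y/3\equiv5y$. So $Y=yG+7Y'$, where $Y'$ is odd and lies in $\cM_4$ modulo $7$. By \eqref{eq:Katz}, $UY'$ lies in $\cM_1$ modulo $7$, and being odd it vanishes modulo $7$. Thus $UY\equiv y\,UG\pmod{49}$. From the expansions of $A$ and $\Delta_6$, the coefficient of $q^7$ in $G$ is congruent to
$$
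7\bigl(-16-\tfrac13(1\cdot0+3\cdot5+5\cdot1+2\cdot0+2\cdot4+1\cdot3)\bigr)\equiv28\pmod{49}.
$$
This completes the proof of (ii).
\end{proof}

\begin{lemma}\label{lem:log}
Let $\Xi$ be analytic and without zeros on $X(r)$ for all $r<7/8$. Suppose that it is defined over an unramified extension of $\Q_7$ and that its $q$-expansion is $1$ modulo $7$. Then, after this extension of scalars, $\frac17\log\Xi\in\cM_1+7\Lambda$.
\end{lemma}

\begin{proof}
On a supersingular annulus $\nu(\Xi)=n\,\nu(A)$, where $n$ is the order of the reduction of $\Xi$ at the supersingular point. Here $n=0$, so $\nu(\Xi-1)\ge0$ on each $X(r)$. Therefore
$$
\nu\bigl((\Xi-1)_j\bigr)\ge\max(1,7j/8)\ge(3j+1)/4.
$$
So $\Xi-1$ has valuation at least $1/4$ on $X(3/4)$. Since $1/4>1/6$, the same holds for $\log\Xi$. Thus $\nu((\log\Xi)_j)\ge\CL{(3j+1)/4}$ for all $j$.
\end{proof}

\subsection{The exact power of $7$}

\begin{theorem}\label{thm:seven}
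For $k\ge0$ and $D=-8\cdot7^{2k+2}$,
$$
C(49D)-C(D)\equiv28^{k+1}\pmod{7^{k+2}}.
$$
\end{theorem}

\begin{proof}
Let $\Psi=\Psi_{-8}=(T+7-2\sqrt{-8})/(T+7+2\sqrt{-8})$, and put
$$
\Xi_1=\frac{T(\tau)^7}{T(7\tau)},\qquad\Xi_2=\Psi(\tau)\prod_{j=0}^6\Psi\Bigl(\frac{\tau+j}7\Bigr).
$$
Both satisfy the hypotheses of Lemma \ref{lem:log}. For $\Xi_1$, the zeros and poles cancel at the cusps of $X(r)$. For $\Xi_2$, the zero and pole of $\Psi$ are supersingular points over $\Z_7^{\mathrm{ur}}$, so they lie outside $X(r)$. Also the product over $j$ is congruent modulo $7$ to the Frobenius conjugate of $\Psi$, which is $1/\Psi$. Hence the functions
$$
\phi=\tfrac17\log\Xi_1=-4q+\cdots,\qquad\psi=\frac{\log\Xi_2}{14\sqrt{-8}}=\bigl(U+\tfrac17\bigr)g_{-8}
$$
lie in $\cM_1+7\Lambda$.

The product for $T$ shows that $U\phi=\phi=3U_3\phi$. By Lemma \ref{lem:prod}, $3U_3\psi=\psi$, and the coefficient of $q^{7^k}$ in $\psi$ is $C(-8\cdot7^{2k+2})$. In particular the coefficient of $q$ is $-2a_\omega(32)=-2782$.

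Both functions are fixed by $W_2$. From $T|W_3=81/T$ we obtain $\phi|W_3=\phi_0-\phi$ and $\psi|W_3=\psi_0-\psi$, where
$$
\phi_0=\tfrac47\log729\equiv10,\qquad\psi_0=\frac{8}{14\sqrt{-8}}\log\frac{2\sqrt{-8}-7}{2\sqrt{-8}+7}\equiv\frac12\pmod{49},
$$
the logarithms being $7$-adic. So $\psi_0/\phi_0\equiv27\pmod{49}$. The function $\psi-(\psi_0/\phi_0)\phi$ is odd, and by Lemma \ref{lem:odd}(i) it equals $7Y$ with $Y\in\Lambda$. The coefficient of $q$ in $Y$ is congruent to $(-2782+108)/7\equiv3\pmod7$.

Now $C(49D)-C(D)$ is the coefficient of $q$ in $(U^{k+1}-U^k)\psi=7(U^{k+1}-U^k)Y$. By Lemma \ref{lem:odd}(ii) it is congruent to $-21\cdot28^k\equiv28^{k+1}$ modulo $7^{k+2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The conditions are sufficient by Theorem \ref{thm:CCG}. Conversely, assume \eqref{eq:main}. By Proposition \ref{prop:transfer}, $M$ is a power of $p$ and \eqref{eq:C} holds for both parities. By Theorem \ref{thm:large}, $p$ is $5$ or $7$.

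Let $D_1=-95$ if $p=5$ and $D_1=-119$ if $p=7$. Then $p\mid D_1$ and $C(D_1)=\pm3$. Take $D=p^{2j}D_1$ with $j$ large. Theorem \ref{thm:CCG} shows that $p\nmid C(D)$ and $C(p^2D)\equiv\epsilon_pC(D)\pmod M$. Hence $c\equiv\epsilon_p\pmod M$.

If $p=5$, then \eqref{eq:exact5} shows that $M\mid5^{e_5(\alpha)}$. If $p=7$, put $k=e_7(\alpha)-1$. Then $2k+2\ge\alpha-2$, so \eqref{eq:C} applies to $D=-8\cdot7^{2k+2}$, and Theorem \ref{thm:seven} shows that $M\mid7^{e_7(\alpha)}$. \qed

\section{Further results}\label{sec:further}

Proposition \ref{prop:transfer} carries Theorem \ref{thm:main} over to $\omega(q)$. Let $\delta'_\alpha$ be the least positive solution of $3\delta'_\alpha+2\equiv0\pmod{p^\alpha}$.

\begin{cor}
Let $p\ge5$ be prime, $\alpha\ge3$, $e\ge1$ and $c\in\Z$. Then
$$
a_\omega(p^\alpha n+\delta'_\alpha)\equiv c\,a_\omega(p^{\alpha-2}n+\delta'_{\alpha-2})\pmod{p^e}\qquad\text{for all }n\ge0
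$$
if and only if $p\in\{5,7\}$, $e\le e_p(\alpha)$ and $c\equiv\epsilon_p\pmod{p^e}$.
\end{cor}

\begin{proof}
The two arguments of $a_\omega$ have the same parity. So the congruence is \eqref{eq:C} for even $D$.
\end{proof}

Sufficiency here is due to Chen, Chen and Garvan \cite[Theorem 1.5]{CCG2}; in the arXiv version the plus sign in the case $p=7$ should be a minus sign. We have not determined the best moduli for relations with three or more terms when $p\ge7$.

\end{document}
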